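\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QSQ}[1]{\widetilde{Q}_{#1}}
\newcommand{\PYQS}[1]{\widetilde{\mathscr{S}}_{#1}}
\newcommand{\SPIT}{\mathsf{SPIT}}
\newcommand{\SPYCT}{\mathsf{SPYCT}}
\newcommand{\DIRT}{\mathsf{DIRT}}
\newcommand{\PCp}{\mathsf{Pcomp}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\rdc}{\mathrm{w}_{\rm c}}
\newcommand{\rdr}{\mathrm{w}_{\rm r}}
\newcommand{\rdY}{\mathrm{w}_{\rm Y}}
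\newcommand{\poly}[1]{\langle #1\rangle}

\title[Quasisymmetric Schur $Q$-functions and a commutation relation]
{Quasisymmetric Schur $Q$-functions and a commutation relation on compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasisymmetric Schur $Q$-function, peak Young quasisymmetric Schur function, dual immaculate recording tableau, Schur operator}
\subjclass[2020]{05E05, 05A19}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof that quasisymmetric Schur $Q$-functions expand unitriangularly in peak Young quasisymmetric Schur functions, with coefficients counting dual immaculate recording tableaux.
This theorem is due to Choi, Nam, and Oh and, independently, to Searles and Slattery-Holmes.
Both of their proofs rest on the insertion algorithm of Allen, Hallam, and Mason.
We use no insertion, and derive the theorem from one commutation relation between operators that add and remove boxes.
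The same argument also proves the theorem of Allen, Hallam, and Mason.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dual immaculate functions $\mathfrak{S}^*_\alpha$ of \cite{BBSSZ} and the Young quasisymmetric Schur functions $\hat{\mathscr{S}}_\alpha$ of \cite{LMvW} are two bases of the ring of quasisymmetric functions modeled on the Schur functions.
Allen, Hallam, and Mason \cite[Theorem 1.1]{AHM} related them by the formula
\begin{equation}\label{eq:AHM}
\mathfrak{S}^*_\alpha=\sum_\beta c_{\alpha,\beta}\,\hat{\mathscr{S}}_\beta ,
\end{equation}
in which $c_{\alpha,\beta}$ enumerates certain fillings called dual immaculate recording tableaux.
Their proof is a variant of Schensted insertion, which Mason and Searles \cite{MS} later extended to obtain a polynomial version of \eqref{eq:AHM}.

Each of the two bases has a counterpart in Stembridge's peak ring \cite{Stem}.
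These are the quasisymmetric Schur $Q$-functions $\QSQ{\alpha}$ of Jing and Li \cite{JL} and the peak Young quasisymmetric Schur functions $\PYQS{\alpha}$ of Searles \cite{Searles}.
Answering a question of Searles, Choi, Nam, and Oh \cite[Theorem 4.5]{CNO} and Searles and Slattery-Holmes \cite{SSH} independently proved that
\begin{equation}\label{eq:main}
\QSQ{\alpha}=\sum_{\beta}c_{\alpha,\beta}\,\PYQS{\beta},
\end{equation}
where $\alpha$ and $\beta$ are now peak compositions.
Both proofs have two stages.
The first replaces the descent statistic in the formula for $\QSQ{\alpha}$ by one suited to insertion; this is done by a recursive bijection in \cite{CNO} and by means of marked tableaux in \cite{SSH}.
The second takes the insertion bijection of \cite{AHM} as known and restricts it to peak tableaux.

In this paper, we prove \eqref{eq:main} directly from the tableau definitions.
We use neither insertion nor \eqref{eq:AHM}, and every lemma we need is proved here.

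In Section~\ref{sec:commutation}, we consider an operator $H(x)$ that adds boxes to a composition in distinct columns, and an operator $R(z)$ that removes boxes in distinct columns, ending with the deletion of the bottom row.
We show that
\[
R(z)H(x)=\frac{1}{1-xz}\,H(x)R(z)
\]
(Proposition~\ref{prop:comm}).
The elementary operators are, up to conventions, those of \cite{BLvW,HLMW}, and the relations between them are due to van Willigenburg \cite[Section 2.3]{vW}.
The model for our argument is Fomin's commutation relation for Schur operators on partitions \cite{Fomin}.
Van Willigenburg obtained dual graded and dual filtered graphs from her relations, and remarked that Fomin's result does not apply to these box adding operators.
What we add is a projection, placed between the two products, which makes them telescope.
A close relative of our relation is the skew Pieri rule of Tewari and van Willigenburg \cite{TvW}, which they deduce from the Pieri rule of \cite{HLMW} by Hopf algebra methods.

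In Section~\ref{sec:transition}, we view $(c_{\alpha,\beta})$ as a linear operator $C$ on compositions.
The tableaux for $\PYQS{\beta}$ and for $\QSQ{\alpha}$ are each generated by iterating a single operator (Lemma~\ref{lem:generate}), and the commutation relation implies that $C$ intertwines these two operators (Proposition~\ref{prop:intertwine}).
This gives \eqref{eq:main}, together with its refinement in fundamental quasisymmetric functions and the unitriangularity of the transition matrix (Theorem~\ref{thm:main}).
The first stage of the earlier proofs reduces to an ordinary standardization (Lemma~\ref{lem:std}).
Changing one operator yields \eqref{eq:AHM} as well (Remark~\ref{rem:AHM}).

\bigskip
\noindent{\bf Convention.}
Rows are numbered from the bottom, and $(k,j)$ is the box in column $k$ and row $j$.
Its entry in a filling $T$ is $T_{k,j}$, and we put $T_{k,j}=\infty$ if the box lies outside the diagram.
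In a product of operators, the rightmost factor acts first.

\section{Preliminaries}

\subsection{Compositions and tableaux}

We identify a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ with the left-justified diagram having $\alpha_j$ boxes in row $j$.
We write $\ell(\alpha)=\ell$, $|\alpha|=\alpha_1+\dots+\alpha_\ell$, and $\alpha^{\rm r}=(\alpha_\ell,\dots,\alpha_1)$.
If $\alpha_j\ge 2$ for all $j<\ell$, then $\alpha$ is a \emph{peak composition}.
Let $\PCp_n$ be the set of peak compositions of size $n$, and let $\PCp$ be the union of these sets, including the empty composition $\emptyset$.

A \emph{row-standard filling} of a diagram with $n$ boxes uses each element of $[n]=\{1,\dots,n\}$ once and increases from left to right along rows.

\begin{definition}[{\cite{JL,Searles}}]\label{def:tableaux}
Let $\alpha\in\PCp_n$.
A \emph{standard peak immaculate tableau} (SPIT) of shape $\alpha$ is a row-standard filling $T$ of $\alpha$ such that the first column increases upward and, for every $m$, the entries $\le m$ occupy a peak composition.
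It is a \emph{standard peak Young composition tableau} (SPYCT) if, in addition,
\begin{equation}\label{eq:triple}
\text{there are no $k\ge1$ and $i<j$ with }\ T_{k,j}<T_{k+1,i}<T_{k+1,j}.
\end{equation}
The sets of these tableaux are denoted by $\SPIT(\alpha)$ and $\SPYCT(\alpha)$.
\end{definition}

The conditions on an SPIT say that row $j$ receives its second entry before row $j+1$ receives its first.
Thus a row-standard filling $T$ of $\alpha$ is an SPIT exactly when
\begin{equation}\label{eq:peak}
T_{2,j}<T_{1,j+1}\qquad\text{for }1\le j<\ell(\alpha).
\end{equation}

A \emph{row strip} of a row-standard filling is a maximal run of consecutive integers in which each entry lies strictly to the right of the preceding one.
The lengths of the row strips, listed in increasing order of their entries, form the \emph{row strip shape}.

\begin{definition}[{\cite{AHM}; see also \cite[Section 4.1]{CNO}}]
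A row-standard filling $Q$ is a \emph{dual immaculate recording tableau} (DIRT) if
\begin{enumerate}[label={\rm(D\arabic*)}]
\item every row strip begins in the first column,
\item the first column increases downward,\footnote{This is the direction in \cite{AHM}. The opposite direction in the statement in \cite{CNO} is a misprint: it would give $c_{(2,1),(2,1)}=0$.} and
\item there are no $k\ge1$ and $i<j$ with $Q_{k,i}<Q_{k,j}<Q_{k+1,i}$.
\end{enumerate}
Let $\DIRT(\beta,\gamma)$ be the set of DIRTs of shape $\beta$ and row strip shape $\gamma$, and put $c_{\alpha,\beta}:=|\DIRT(\beta,\alpha^{\rm r})|$.
\end{definition}

The row strips of a DIRT begin precisely at the entries of its first column.
Hence $c_{\alpha,\beta}=0$ unless $|\alpha|=|\beta|$ and $\ell(\alpha)=\ell(\beta)$.

\subsection{Two bases of the peak ring}

Fix $n\ge1$. The fundamental quasisymmetric functions of degree $n$ are the linearly independent series
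\[
F_D=\sum_{\substack{i_1\le\dots\le i_n\\ i_m<i_{m+1}\text{ for }m\in D}}x_{i_1}\cdots x_{i_n}\qquad(D\subseteq[n-1]).
\]
In degree $0$ we put $F_\emptyset=1$.
Let $\Peak(D)=\{m\in D\mid m>1,\ m-1\notin D\}$.
For a set $P$ of this form, the peak function of \cite{Stem} is $K_P=2^{|P|+1}\sum_E F_E$, summed over the $E\subseteq[n-1]$ with $P\subseteq E\triangle(E+1)$.

For a permutation $w$, written as a word, let $\Des(w)$ be the set of $m$ such that $m+1$ precedes $m$.
We need three reading words of a filling $T$.
\begin{itemize}
\item $\rdr(T)$ reads the rows from top to bottom, each from left to right.
\item $\rdc(T)$ reads the columns from left to right, each upward.
\item $\rdY(T)$ is like $\rdc(T)$, except that the first column is read downward.
\end{itemize}
As in \cite{CNO}, the formulas of \cite[Theorem 3.9]{Oguz} and \cite[Theorem 5.9]{Searles} serve as our definitions: for $\alpha\in\PCp_n$,
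\begin{equation}\label{eq:defs}
\QSQ{\alpha}=\sum_{T\in\SPIT(\alpha)}K_{\Peak(\Des(\rdc(T)))},
\qquad
\PYQS{\alpha}=\sum_{T\in\SPYCT(\alpha)}K_{\Peak(\Des(\rdY(T)))}.
\end{equation}

\section{A commutation relation for operators on compositions}\label{sec:commutation}

Let $V$ be the free $\Z$-module on the set of all compositions.
For $k\ge2$, define linear operators on $V$ as follows:
\begin{itemize}
\item $t_k$ adds a box to the \emph{highest} row of length $k-1$;
\item $d_k$ removes a box from the \emph{lowest} row of length $k$.
\end{itemize}
The result is $0$ if there is no such row.
Let $d_1$ delete the bottom row if that row has length $1$, and give $0$ otherwise.
For $k\ge1$, let $p_k$ fix the compositions with no row of length $k$ and annihilate all others.
It is immediate that
\begin{equation}\label{eq:zero}
d_1p_1=0\qquad\text{and}\qquad d_kp_k=p_kt_k=t_kp_{k-1}=p_{k-1}d_k=0\quad(k\ge2).
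\end{equation}

\begin{lemma}[{cf.\ \cite[Section 2.3]{vW}}]\label{lem:local}
Let $k\ge2$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $d_it_k=t_kd_i$ for every $i\ge1$ with $i\ne k$.
\item $d_kt_k-p_k=t_kd_k-p_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We evaluate both sides on a composition $\beta$.

(a) Since $i\ne k$, the operator $t_k$ creates no row of length $i$, and $d_i$ creates no row of length $k-1$.
So if $i\ne k-1$, neither operator affects the row selected by the other.
Let $i=k-1$.
If $\beta$ has fewer than two rows of length $i$, both products vanish.
Otherwise, in either order, $d_i$ acts on the lowest of these rows and $t_k$ on the highest.
(For $i=1$, both products vanish when the lowest is not the bottom row.)

(b) If $\beta$ has no row of length $k$, then $d_kt_k\beta=\beta-p_{k-1}\beta$, $p_k\beta=\beta$, and $d_k\beta=0$, so both sides equal $-p_{k-1}\beta$.
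Symmetrically, if $\beta$ has no row of length $k-1$, both sides equal $-p_k\beta$.
In the remaining case, $p_k\beta=p_{k-1}\beta=0$.
Let $r$ be the highest row of length $k-1$ and $s$ the lowest row of length $k$.
If $r<s$, each operator undoes the other, and both products give $\beta$.
If $r>s$, both products move a box from row $s$ to row $r$.
\end{proof}

Now put
\[
H(x):=\cdots(1+xt_4)(1+xt_3)(1+xt_2),\qquad
R(z):=d_1(1+zd_2)(1+zd_3)\cdots .
\]
These are formal power series, and each of their coefficients has only finitely many nonzero terms on a given composition.
Note that $H(x)$ preserves the number of rows, $R(z)$ lowers it by one, and $H(x)\emptyset=\emptyset$.

\begin{proposition}\label{prop:comm}
We have $(1-xz)R(z)H(x)=H(x)R(z)$.
\end{proposition}

\begin{proof}
Write $a_k=1+xt_k$, $b_k=1+zd_k$, and $g_k=1-xzp_k$.
For $k\ge2$, \eqref{eq:zero} gives
\begin{align*}
b_k\,g_k\,a_k&=1+xt_k+zd_k+xz(d_kt_k-p_k),\\
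a_k\,g_{k-1}\,b_k&=1+xt_k+zd_k+xz(t_kd_k-p_{k-1}).
\end{align*}
These two expressions are equal by Lemma~\ref{lem:local}(b).

Let $R_k=d_1b_2\cdots b_k$ and $H_k=a_k\cdots a_2$, so that $R_1=d_1$ and $H_1=1$.
We claim that
\begin{equation}\label{eq:telescope}
R_k\,g_k\,H_k=H_kR_k\qquad(k\ge1).
\end{equation}
For $k=1$ this is $d_1p_1=0$.
For $k\ge2$, Lemma~\ref{lem:local}(a) shows that $a_k$ commutes with $R_{k-1}$ and that $b_k$ commutes with $H_{k-1}$.
By induction,
\[
R_kg_kH_k=R_{k-1}(a_kg_{k-1}b_k)H_{k-1}=a_k(R_{k-1}g_{k-1}H_{k-1})b_k=H_kR_k .
\]
Finally, apply \eqref{eq:telescope} to a composition $\beta$ and work modulo $x^{r+1}$, with $k>|\beta|+r$.
Every composition that arises has fewer than $k$ boxes.
Thus $g_k$, $H_k$, and $R_k$ act as $1-xz$, $H(x)$, and $R(z)$.
Since $r$ is arbitrary, the assertion follows.
\end{proof}

\section{The transition matrix from \texorpdfstring{$\{\QSQ{\alpha}\}$ to $\{\PYQS{\alpha}\}$}{Q to S}}\label{sec:transition}

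\subsection{Generating functions for SPITs and SPYCTs}

Let $\alpha\in\PCp_n$.
Call a filling of $\alpha$ with positive integers \emph{semistandard} if its rows weakly increase and it satisfies \eqref{eq:peak}.
Define
\[
G_\alpha:=\sum_{U}\prod_{(k,j)\in\alpha}x_{U_{k,j}},
\qquad
Y_\alpha:=\sum_{T\in\SPYCT(\alpha)}F_{\Des(\rdY(T))},
\]
where $U$ runs over the semistandard fillings of $\alpha$.
The next lemma is an instance of Stanley's fundamental lemma on $P$-partitions \cite{Stanley}.

\begin{lemma}\label{lem:std}
For both $\mathrm{w}=\rdc$ and $\mathrm{w}=\rdr$, we have $G_\alpha=\sum_{T\in\SPIT(\alpha)}F_{\Des(\mathrm{w}(T))}$.
\end{lemma}

\begin{proof}
Both readings traverse each row from left to right and meet $(1,j+1)$ before $(2,j)$.
Given a semistandard $U$, number its boxes $1,\dots,n$ in increasing order of their entries, breaking ties by the reading order.
The result is an SPIT $T$.
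The entries $i_1\le\dots\le i_n$ of $U$ satisfy $i_m<i_{m+1}$ for all $m\in\Des(\mathrm{w}(T))$.

Conversely, given an SPIT $T$ and such a sequence, replace each $m$ by $i_m$.
The rows of the new filling $U$ weakly increase.
If $a<b$ and $i_a=i_b$, then none of $a,\dots,b-1$ is a descent, so $a$ is read before $b$.
This shows that $U$ satisfies \eqref{eq:peak}, and also that numbering $U$ returns $T$.
Hence the two constructions are mutually inverse.
\end{proof}

We generate $G_\alpha$ and $Y_\alpha$ one variable at a time.
Let $u\beta:=(\beta_1,\dots,\beta_\ell,1)$ and $t_1:=up_1$.
Thus $t_1$ starts a new top row, provided that every existing row has at least two boxes.
Let
\[
E(x)\beta:=\sum_{\alpha}x^{|\alpha|-|\beta|}\,\alpha ,
\]
summed over the $\alpha$ with $\ell(\alpha)=\ell(\beta)$ and $\alpha_j\ge\beta_j$ for all $j$.
Put
\[
A(x):=H(x)(1+xt_1),\qquad B(x):=E(x)(1+xt_1).
\]
The coefficients of $A(x)$ and $B(x)$ preserve the submodule $V^{\rm p}\subseteq V$ spanned by $\PCp$.
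Part (a) below is the peak version of the description of composition tableaux by chains \cite{BLvW,LMvW}.

\begin{lemma}\label{lem:generate}
For every $N\ge1$, we have
\begin{enumerate}[label={\rm(\alph*)}]
\item $A(x_N)\cdots A(x_1)\,\emptyset=\sum_{\beta\in\PCp}Y_\beta(x_1,\dots,x_N)\,\beta$,
\item $B(x_N)\cdots B(x_1)\,\emptyset=\sum_{\alpha\in\PCp}G_\alpha(x_1,\dots,x_N)\,\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Build a row-standard filling $T$ of $\beta$ by adding its boxes in the order $1,\dots,n$, and let $k_m$ be the column of $m$.
Condition \eqref{eq:peak} says that each new row is started by $t_1$.
Condition \eqref{eq:triple} says that when $(k+1,i)$ is added, no higher row has length exactly $k$; that is, the box is added by $t_{k+1}$.
So $T\mapsto(k_1,\dots,k_n)$ is a bijection from $\SPYCT(\beta)$ to the set of sequences with $t_{k_n}\cdots t_{k_1}\emptyset=\beta$.

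If $k_m=k_{m+1}$, then $m+1$ lies above $m$ when $k_m=1$, and below $m$ when $k_m\ge2$.
In either case $m+1$ precedes $m$ in $\rdY(T)$.
Hence $\Des(\rdY(T))=\{m\mid k_m\ge k_{m+1}\}$.
On the other hand, $A(x_N)\cdots A(x_1)$ is the sum of all terms $x_{i_1}\cdots x_{i_n}\,t_{k_n}\cdots t_{k_1}$ such that $i_1\le\dots\le i_n\le N$ and $i_m<i_{m+1}$ whenever $k_m\ge k_{m+1}$.
Collecting the terms with the same $(k_1,\dots,k_n)$ gives (a).

(b) Build a semistandard filling by adding all its $1$'s, then all its $2$'s, and so on.
The conditions on the filling say exactly this about step $i$: at most one new row may be started, on top, and only if all existing rows already have two boxes; then any number of $i$'s may be appended to each row.
These choices are the terms of $E(x_i)(1+x_it_1)$.
\end{proof}

\subsection{Recording tableaux as a linear operator}

Define $C\colon V\to V$ by
\[
C\beta:=\sum_\alpha c_{\alpha,\beta}\,\alpha .
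\]
Let $V_\ell$ be the span of the compositions of length $\ell$; it is preserved by $C$.
We use the linear isomorphism
\[
V_\ell\to\Z[z_1,\dots,z_\ell],\qquad \alpha\mapsto\poly{\alpha}:=z_1^{\alpha_1-1}\cdots z_\ell^{\alpha_\ell-1},
\]
extended coefficientwise to series in $x$.
For $v\in V_\ell$, the definitions give
\begin{equation}\label{eq:poly}
\poly{E(x)v}=\poly{v}\prod_{j=1}^{\ell}\frac1{1-xz_j}\qquad\text{and}\qquad\poly{uv}=\poly{v}.
\end{equation}

\begin{lemma}\label{lem:dirt}
For $v\in V_\ell$, we have $R(z_\ell)\cdots R(z_1)\,v=\poly{Cv}\,\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $v$ is a composition $\beta$ of $n$.
Dismantle a row-standard filling $Q$ of $\beta$ by removing its boxes in the order $n,\dots,1$, and let $k_m$ be the column of $m$.
Condition (D2) says that the rows disappear from the bottom up, so that each box in the first column is removed by $d_1$.
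Condition (D3) says that when $(k,j)$ is removed, no lower row has length exactly $k$.
For $k=1$ this follows from (D2), and for $k\ge2$ it means that the box is removed by $d_k$.
So the fillings satisfying (D2) and (D3) correspond bijectively to the words $k_1\cdots k_n$ with $d_{k_1}\cdots d_{k_n}\beta=\emptyset$.

Such a filling satisfies (D1) and has row strip shape $\alpha^{\rm r}$ exactly when $k_1\cdots k_n$ is a concatenation of strictly increasing words, each beginning with $1$, of lengths $\alpha_\ell,\dots,\alpha_1$ in this order.
The products $d_{k_1}\cdots d_{k_n}$ of this form are the terms of the coefficient of $\poly{\alpha}$ in $R(z_\ell)\cdots R(z_1)$.
\end{proof}

\begin{proposition}\label{prop:intertwine}
The following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item $CH(x)=E(x)C$ on $V$.
\item $Cu=uC$ on $V$.
\item $CA(x)=B(x)C$ on $V^{\rm p}$.
\end{enumerate}
\end{proposition}

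\begin{proof}
Let $\beta$ be a composition of length $\ell$.

(a) Apply Proposition~\ref{prop:comm} $\ell$ times, and use Lemma~\ref{lem:dirt} and $H(x)\emptyset=\emptyset$:
\[
\poly{CH(x)\beta}\,\emptyset
=R(z_\ell)\cdots R(z_1)H(x)\beta
=\prod_{j=1}^\ell\frac1{1-xz_j}\,\poly{C\beta}\,\emptyset .
\]
By \eqref{eq:poly}, the right-hand side is $\poly{E(x)C\beta}\,\emptyset$.

(b) On nonempty compositions $u$ commutes with every $d_k$, and hence with $R(z)$.
Also $R(z)u\emptyset=\emptyset$.
Therefore
\[
\poly{Cu\beta}\,\emptyset=R(z_{\ell+1})\,u\,R(z_\ell)\cdots R(z_1)\beta=\poly{C\beta}\,\emptyset=\poly{uC\beta}\,\emptyset .
\]

(c) By (a), it suffices to show that $Ct_1\beta=t_1C\beta$ for $\beta\in\PCp$.
If $\beta$ has a part $1$, then $\beta=u\gamma$ for some $\gamma$.
By (b), $C\beta=uC\gamma$, so both sides vanish because $t_1u=0$.

Suppose that $\beta$ has no part $1$, so that its second column has $\ell$ boxes.
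A DIRT of shape $\beta$ has $\ell$ row strips, and each meets that column at most once.
So each of them meets it, and has length at least $2$.
Thus no composition occurring in $C\beta$ has a part $1$, and $t_1C\beta=uC\beta=Cu\beta=Ct_1\beta$.
\end{proof}

\subsection{The expansion of \texorpdfstring{$\QSQ{\alpha}$}{Q}}

We can now prove the theorem of \cite{CNO,SSH}.

\begin{theorem}\label{thm:main}
Let $\alpha\in\PCp_n$ with $n\ge1$, and recall that $c_{\alpha,\beta}=|\DIRT(\beta,\alpha^{\rm r})|$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The words $\rdc(T)$ and $\rdr(T)$ have the same descent distribution over $\SPIT(\alpha)$, and
\[
\sum_{T\in\SPIT(\alpha)}F_{\Des(\rdc(T))}
=\sum_{\beta\in\PCp_n}c_{\alpha,\beta}\sum_{S\in\SPYCT(\beta)}F_{\Des(\rdY(S))}.
\]
\item We have
\[
\QSQ{\alpha}=\sum_{\beta\in\PCp_n}c_{\alpha,\beta}\,\PYQS{\beta}.
\]
\item We have $c_{\alpha,\alpha}=1$. If $c_{\alpha,\beta}\ne0$, then $\beta_1+\dots+\beta_j\le\alpha_1+\dots+\alpha_j$ for all $j$.
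Hence the transition matrix in {\rm(b)} has nonnegative integer entries and is unitriangular in dominance order.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first assertion follows from Lemma~\ref{lem:std} and the linear independence of the $F_D$.
Since $C\emptyset=\emptyset$ and $A(x)$ preserves $V^{\rm p}$, Proposition~\ref{prop:intertwine}(c) gives
\[
B(x_N)\cdots B(x_1)\,\emptyset=C\,A(x_N)\cdots A(x_1)\,\emptyset .
\]
Compare the coefficients of $\alpha$ by means of Lemma~\ref{lem:generate}.
As $N$ is arbitrary, we obtain $G_\alpha=\sum_{\beta\in\PCp_n}c_{\alpha,\beta}Y_\beta$.
By Lemma~\ref{lem:std}, this is the stated identity.

(b) Apply the linear map $F_D\mapsto K_{\Peak(D)}$ to (a) and use \eqref{eq:defs}.

(c) Let $Q\in\DIRT(\beta,\alpha^{\rm r})$.
By (D2), the smallest entry in the bottom $j$ rows is $Q_{1,j}$, which begins the $j$th row strip from the end.
So these rows are filled from the last $j$ row strips, which gives the inequality.
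If $\beta=\alpha$, equality holds for every $j$, and each row is a row strip.
Then $Q$ must be the filling that numbers the rows consecutively, starting from the top.
This filling is indeed a DIRT: (D1) and (D2) are clear, and (D3) holds because higher rows have smaller entries.
\end{proof}

\begin{example}
We have $R(z)(2,4)=z\,(4)+z^2\,(3)+z^3\,(2)$, the three terms coming from $d_1d_2$, $d_1d_2d_4$, and $d_1d_2d_3d_4$.
Since $R(z)(m)=z^{m-1}\emptyset$, Lemma~\ref{lem:dirt} gives $C(2,4)=(2,4)+(3,3)+(4,2)$.
The only peak compositions of length $2$ dominated by $(3,3)$ are $(3,3)$ and $(2,4)$, so
\[
\QSQ{(3,3)}=\PYQS{(3,3)}+\PYQS{(2,4)} .
\]
\end{example}

\begin{remark}\label{rem:AHM}
Replace $t_1$ by $u$ in $A(x)$ and $B(x)$.
The proof of Lemma~\ref{lem:generate} then applies to all compositions, with \eqref{eq:peak} replaced by $T_{1,j}<T_{1,j+1}$.
It shows that the two products generate, respectively, the fundamental expansion of $\hat{\mathscr S}_\beta$ over standard Young composition tableaux and the monomial expansion of $\mathfrak S^*_\alpha$ over immaculate tableaux (see \cite[Section 2]{AHM} for these expansions).
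By Proposition~\ref{prop:intertwine}(a) and (b), the identity $CA(x)=B(x)C$ now holds on all of $V$.
Comparing coefficients as above proves \eqref{eq:AHM}.
\end{remark}

\begin{remark}
In \cite{CNO}, the equidistribution in Theorem~\ref{thm:main}(a) is realized by an explicit bijection.
We did not need one, but a standard sorting argument supplies it.
Call two boxes \emph{linked} if they are neighbors in a row or are of the form $(2,j)$, $(1,j+1)$.
The SPITs are the bijective fillings that satisfy one prescribed inequality for each linked pair.
The column and row reading orders agree on linked pairs.
So bubble sort turns the first into the second by repeatedly exchanging two unlinked boxes that are adjacent in the current order.

To each exchange attach the involution of $\SPIT(\alpha)$ that swaps the entries of these two boxes if they are consecutive integers, and does nothing otherwise.
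After the exchange and the involution, the reading word is either unchanged or altered by transposing two adjacent letters with nonconsecutive values.
Its descent set is therefore the same.
The composite $\Xi$ of these involutions is a bijection with $\Des(\rdc(T))=\Des(\rdr(\Xi(T)))$ for all $T\in\SPIT(\alpha)$.
\end{remark}

\end{document}
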